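\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\acr}{\alpha_{\mathrm{cr}}}
\newcommand{\Fcr}{F_{\mathrm{cr}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Steady flows over an obstacle]{Steady flows with vorticity over an obstacle of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional steady gravity flows over a smooth symmetric hump of arbitrary height and steepness. The incoming stream is uniform or has favorable vorticity, and the free surface need not be a graph. We prove that there is a sharp threshold $F_*$, strictly larger than the critical Froude number $\Fcr$. A steady flow exists for every $F\ge F_*$. For $\Fcr\le F<F_*$ there is none, whatever its symmetry or its behavior at infinity. For $F$ slightly above $F_*$ there are at least two. The flows we construct lie on one curve, which starts at $F=\infty$, turns at $F_*$ and approaches stagnation at the crest. This picture was found numerically by Vanden-Broeck in 1987. The proof combines the conformal reformulation that Chu, Wang and Zhang \cite{cwz} developed for solitary waves with a comparison argument along the curve and an estimate for stable flows.
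\end{abstract}

\maketitle

\section{Introduction}

The flow of a stream over a bump on its bed is among the oldest problems of open-channel hydrodynamics. One-dimensional hydraulics predicts that the stream is choked when the bump is too high for the available head, so that no steady flow exists for Froude numbers $F$ in an interval around the critical value \cite{baines}. For small bumps the forced Korteweg--de Vries equation makes a similar prediction and describes the solitary waves which are shed upstream in this range \cite{gs,miles,wu}. For the Euler equations, Forbes and Schwartz \cite{fs} computed supercritical flows over a semicircle. Vanden-Broeck \cite{vb} then found that such flows are not unique. His computations show a branch which begins with fast flows, turns at a least Froude number $F_*>1$, and returns as a family of waves that approach stagnation at the crest. See \cite{dv} for triangular obstacles and \cite{kb} for recent numerical work.

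Much less has been proved. Gerber \cite{gerber} used degree theory to construct irrotational flows over a variable bed, under restrictions on the bed and on the speed of the stream. Mielke \cite{mielke} treated small localized perturbations. Sun and Shen \cite{ss} obtained the second supercritical solution for small bumps and $F$ close to $1$. Global bifurcation has been applied to the related problem of a flat bed with a prescribed surface pressure, by Wheeler \cite{wpress} for solitary waves and recently by Chu, Wang and Zhang \cite{cwz2} for fronts. For an obstacle of given finite size we know of no result, even without vorticity, which determines the supercritical speeds that admit a steady flow or which proves non-uniqueness.

Conformal variables allow one to study rotational waves without assuming that the surface is a graph. They were used for constant vorticity by Constantin, Strauss and V\u arv\u aruc\u a \cite{csv} and by Haziot and Wheeler \cite{hw}, and for periodic waves with general vorticity by Wahl\'en and Weber \cite{ww}. Chu, Wang and Zhang \cite{cwz} carried this approach over to solitary waves with general vorticity. Their idea is to keep the conformal map and the stream function as separate unknowns on a fixed strip, coupled through a semilinear Dirichlet problem. A nodal property and the flow force then control an analytic curve of solutions.

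In this paper we apply that idea to flows over an obstacle and establish the picture described above. The main result is Theorem \ref{main}. We compose the conformal map with a fixed map that flattens the bed, and we start the curve at zero gravity. Two further arguments turn the curve into a sharp existence criterion. First, every steady flow, including a wavy flow or a hydraulic fall, is a barrier for the curve as long as the curve has the larger Froude number. The least Froude number on the curve is therefore the least one for all flows with $F\ge\Fcr$. Second, the flow at which the curve first reaches a given Froude number is stable, and stable flows stay away from stagnation. This forces the curve to turn. The use of stability to control a minimal branch goes back to Crandall and Rabinowitz \cite{cr}. That irrotational waves over a flat bed have large Morse index near stagnation is due to Plotnikov \cite{plot} and Shargorodsky \cite{shar}.

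The existence statements concern a single smooth symmetric hump and the vorticity functions in (H1) below. We do not count the solutions exactly, and we do not identify the limiting profile at the stagnation end of the curve.

Section 2 contains the governing equations and their conformal form, and Section 3 the linearization. Section 4 treats the nodal property. In Section 5 we use the flow force to obtain compactness. Section 6 contains the comparison and stability arguments and the construction of the flow without gravity. The main result is proved in Section 7.

Throughout, $\beta\in(0,1)$ is fixed, $C_b^{k+\beta}$ denotes the H\"older space with finite norm, and $c,C$ are positive constants which may change from line to line.

\section{Governing equations and reformulations}

\subsection{Governing equations}
As in \cite{cwz}, the depth and the flux of the incoming stream are taken as units. The velocity is $(U,V)=(\Psi_Y,-\Psi_X)$ and the bed is $Y=b(X)$. We make the following assumptions.
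\begin{enumerate}
\item[(H1)] The vorticity function $\gamma$ is real-analytic with $\gamma'\le0$ on an open interval $I\supset[0,1]$, and $\gamma(1)\ge0$. The incoming stream $\psi_0$ solves $\psi_0''=-\gamma(\psi_0)$, $\psi_0(0)=0$, $\psi_0(1)=1$, and $\psi_0'>0$ on $[0,1]$.
\item[(H2)] The function $b\in C_c^\infty(\R)$ is even, $b\not\equiv0$, and $b'\le0$ on $(0,\infty)$.
\end{enumerate}
Uniform streams and linear shears satisfy (H1). After shrinking $I$, we extend $\gamma$ to a smooth nonincreasing function on $\R$ which is constant outside a compact set. Put
\[
\mu=\psi_0'(1)^2,\qquad \alpha=\frac{\mu}{F^2},\qquad \Lambda(Y)=\sqrt{\mu-2\alpha(Y-1)} .
\]
Here $\alpha$ is the dimensionless gravity and $F$ is the Froude number. In the fluid domain $\Omega$, with free surface $\cS$, the equations are
\begin{equation}\label{phys}
\begin{cases}
\Delta\Psi=-\gamma(\Psi)&\text{in }\Omega,\\
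\Psi=0&\text{on the bed},\\
\Psi=1,\quad|\nabla\Psi|=\Lambda(Y)&\text{on }\cS .
\end{cases}
\end{equation}

\begin{definition}\label{flow}
Let $\tilde b\ge0$ be any $C^2$ function. A \emph{steady flow over $\tilde b$} consists of a properly embedded $C^2$ curve $\cS$ and a function $\Psi$. The curve has bounded height, lies strictly above the bed $Y=\tilde b(X)$, and runs from $X=-\infty$ to $X=+\infty$. The function $\Psi\in C_b^2(\overline\Omega)$ solves \eqref{phys} in the region $\Omega$ between the two curves, with $0<\Psi<1$ in $\Omega$. We denote by $E$ the closed part of the plane below $\cS$.
\end{definition}

No symmetry and no condition at infinity are imposed here. Since $\gamma'\le0$, bounded sub- and supersolutions of $\Delta\Psi=-\gamma(\Psi)$ obey the comparison principle in every open subset of a horizontal strip. We use this fact, the strong maximum principle and the Hopf lemma freely.

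\subsection{The laminar solutions}
For $K>0$ let
\[
U_K(p)=\Big(K+2\int_p^1\gamma\Big)^{1/2},\qquad d(K)=\int_0^1\frac{dp}{U_K(p)} .
\]
The increasing laminar solution $\hat\Psi_K(Y)$ with surface speed $\sqrt K$ has depth $d(K)$, and $\hat\Psi_\mu=\psi_0$. The function $d$ is strictly decreasing and strictly convex, with $d(\mu)=1$, $d(\infty)=0$ and $d'(\mu)=-1/(2\acr)$, where
\[
\frac1{\acr}=\int_0^1\frac{dy}{\psi_0'(y)^2},\qquad \Fcr^2=\frac\mu{\acr}.
\]
By convexity,
\begin{equation}\label{thin}
K>\Lambda(d(K))^2\qquad\text{if }K>\mu\text{ and }0\le\alpha\le\acr .
\end{equation}
For $\alpha<\acr$ and small $\varepsilon>0$, the positive function $\omega(y)=\varepsilon+\int_0^y(1-\varepsilon s)\psi_0'(s)^{-2}ds$ satisfies
\begin{equation}\label{omega}
(\psi_0'^2\omega')'<0,\qquad \mu\omega'(1)>\alpha\omega(1).
\end{equation}

\subsection{Conformal mapping}
Let $M$ be the conformal map of the upper half-plane onto $\{Y>b(X)\}$ with $M(z)=z+O(1/z)$ at infinity. It commutes with reflection in the imaginary axis, and it extends by Schwarz reflection to the complement of a compact interval $J\subset\R$. By the Kellogg--Warschawski theorem \cite[Theorem 3.6]{pom}, it is smooth up to the real axis and $M'\ne0$ there. Since the bed is a graph, $\re M'\ge c$ on the axis, and hence in the half-plane. It follows that
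\[
M_t(z)=(1-t)z+tM(z),\qquad 0\le t\le1,
\]
maps the half-plane conformally onto the region above a bed $b_t$. Here $b_0=0$, $b_1=b$, and $b_t$ satisfies (H2) for $t>0$.

Let $\cR=\R\times(0,1)$, with top $\Gamma$ and bottom $B$. A superscript $+$ denotes the part where $x>0$. Let $\cX$ be the space of even functions in $C_b^{1+\beta}(\R)$ which tend to zero at infinity. For $w\in\cX$, let $W$ be the bounded holomorphic function in $\cR$ which is real on $B$ and has $\re W=w$ on $\Gamma$. We put
\[
G(z)=\int_0^ze^{W},\qquad H=\xi+i\eta=M_t\circ G .
\]
The map $H$ is defined if $\im G>0$ on $\Gamma$. It then sends $B$ onto the bed, $\xi$ is odd and $\eta$ is even in $x$, and $H'\to1$ as $|x|\to\infty$.

\subsection{Equivalent systems}
With $\psi=\Psi\circ H$, problem \eqref{phys} becomes
\begin{gather}
\Delta\psi=-\gamma(\psi)|H'|^2\ \text{ in }\cR,\qquad \psi=0\ \text{ on }B,\qquad \psi=1\ \text{ on }\Gamma,\label{dir}\\
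\psi_y=\Lambda(\eta)|H'|\ \text{ on }\Gamma.\label{bern}
\end{gather}
This is the system of \cite{cwz}, the obstacle being carried by $M_t$. For given $H$, problem \eqref{dir} has a unique bounded solution. Uniqueness, applied to limits of translates, shows that $\psi\to\psi_0(y)$ as $|x|\to\infty$. Since $\gamma\ge0$ on $(-\infty,1]$, the maximum principle on $\{\psi<y\}$ gives
\begin{equation}\label{psiy}
\psi\ge y\ \text{ in }\cR,\qquad \psi_y\ge1\ \text{ on }B,\qquad \psi_y\le1\ \text{ on }\Gamma .
\end{equation}
Let $\mathcal U\subset\cX\times\R\times[0,1]$ be the open set of $(w,\alpha,t)$ such that $\im G$, $\mu-2\alpha(\eta-1)$ and $\psi_y$ have positive infima on $\Gamma$ and the range of $\psi$ has compact closure in $I$. On $\mathcal U$, condition \eqref{bern} reads $\cF(w,\alpha,t)=0$, where
\[
\cF=\big(\log|H'|+\log\Lambda(\eta)-\log\psi_y\big)\big|_\Gamma=w-\mathcal K(w,\alpha,t).
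\]
We call the zeros of $\cF$ \emph{solutions}. The map
\[
\mathcal K=\big(\log\psi_y-\log|M_t'(G)|-\log\Lambda(\eta)\big)\big|_\Gamma
\]
gains one derivative, so solutions are smooth with bounded derivatives.

Until $H$ is known to be injective, derivatives of $\Psi$ are taken through local inverses of $H$ and regarded as functions on $\overline\cR$. Integrals over $\Omega$ and $\cS$ are pulled back in the same way.

\section{Linearization and Functional Analytic Formulation}

\begin{lemma}\label{analytic}
The map $\cF:\mathcal U\to\cX$ is real-analytic in $(w,\alpha)$, and $\cF$ and $\cF_w$ are continuous in $(w,\alpha,t)$.
\end{lemma}

\begin{proof}
Only analyticity needs comment, because $M$ is not analytic on $J$. Fix $w_0$, with associated map $G_0$. On $\Gamma$, the distance from $G_0$ to $J$ is at least $c(1+|x|)$, while $|G-G_0|\le C\|w-w_0\|(1+|x|)$. The function $M_t(z)-z$ is bounded and holomorphic off $J$. Hence $M_t'(G)$ and $\eta$ on $\Gamma$ depend analytically on $w$.

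To treat $\psi_y$, choose a smooth even function $\chi$ which vanishes near the compact set $G_0^{-1}(J)\subset B$ and equals $1$ near $\Gamma$ and outside a compact set. Put $G^\sharp=G_0+\chi(G-G_0)$. For $w$ near $w_0$ we have $G^\sharp=G\circ\sigma$, where $\sigma$ is a diffeomorphism of $\overline\cR$ which is the identity near $\Gamma$ and outside a compact set. The function $\psi\circ\sigma$ solves the Dirichlet problem for $\Delta_g\psi=-\gamma(\psi)$, where $g$ is the pullback of the Euclidean metric by $M_t\circ G^\sharp$. The coefficients of $g$ are analytic in $w$, since $G^\sharp$ varies only where $M_t$ is holomorphic. The linearized Dirichlet problem is invertible because $\gamma'\le0$. By the implicit function theorem, $\psi\circ\sigma\in C_b^{2+\beta}(\overline\cR)$ is analytic in $w$. It coincides with $\psi$ near $\Gamma$.
\end{proof}

At a solution, let $n=\nabla\Psi/\Lambda$ be the outward normal to $\cS$, and define
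\[
\cL v=\Delta v+\gamma'(\Psi)v,\qquad \cN v=\partial_nv+av,\qquad a=\partial_n\big(\log\Lambda-\log|\nabla\Psi|\big).
\]
For a variation $(\dot w,\dot\alpha)$ we use the good unknown $\dot\Psi=\dot\psi-\nabla\Psi\cdot\dot H$, as in \cite{ww,cwz}. It is the variation of $\Psi$ at a fixed physical point, and it grows at most linearly in $x$. On $\Gamma$ it equals $-\Lambda\,\dot H\cdot n$. Since $\cF=\log\Lambda-\log|\nabla\Psi|$ vanishes along $\cS$, we obtain
\begin{equation}\label{lin}
\cL\dot\Psi=0,\qquad \dot\Psi=0\ \text{ on }B,\qquad \Lambda\dot\cF=-\cN\dot\Psi-\dot\alpha\,\frac{\eta-1}{\Lambda}\ \text{ on }\Gamma .
\end{equation}
Similarly, for a constant vector $e$ we have $\partial_n\partial_e\Psi=\partial_e|\nabla\Psi|=\partial_e\Lambda-a\,\partial_e\Psi$ on $\cS$. Thus
\begin{equation}\label{trans}
\cL\Psi_X=\cL\Psi_Y=0,\qquad \cN\Psi_X=0,\qquad \cN\Psi_Y=-\alpha/\Lambda .
\end{equation}
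The associated quadratic form is
\[
\cQ(\phi)=\iint_\Omega\big(|\nabla\phi|^2-\gamma'(\Psi)\phi^2\big)+\int_\cS a\phi^2\,ds .
\]
If $\cL v=0$, $\zeta$ is Lipschitz, and $v\zeta$ vanishes on the bed and decays at infinity, then integration by parts gives
\begin{equation}\label{picone}
\cQ(v\zeta)=\iint_\Omega v^2|\nabla\zeta|^2+\int_\cS v(\cN v)\zeta^2\,ds .
\end{equation}
As $|x|\to\infty$ we have $a\to a_0=\gamma(1)/\sqrt\mu-\alpha/\mu$. For $\phi=\phi(y)$ with $\phi(0)=0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{coer}
\begin{aligned}
\int_0^1\big(\phi'^2-\gamma'(\psi_0)\phi^2\big)dy+a_0\phi(1)^2
&=\int_0^1\psi_0'^2\big|(\phi/\psi_0')'\big|^2dy-\frac\alpha\mu\phi(1)^2\\
&\ge\Big(1-\frac\alpha\acr\Big)\int_0^1\psi_0'^2\big|(\phi/\psi_0')'\big|^2dy
\end{aligned}
\end{equation}
when $\alpha\ge0$.

\begin{lemma}\label{fred}
At a solution with $0\le\alpha<\acr$, the operator $\cF_w:\cX\to\cX$ is Fredholm of index zero.
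\end{lemma}

\begin{proof}
Let $\mathcal K^0=\mathcal K_w(0,\alpha,0)$. By \eqref{lin}, solving $\dot w-\mathcal K^0\dot w=f$ amounts to solving
\[
\Delta v+\gamma'(\psi_0)v=0\ \text{ in }\cR,\qquad v=0\ \text{ on }B,\qquad v_y+a_0v=-\sqrt\mu f\ \text{ on }\Gamma .
\]
Indeed, $\dot\eta$ is then the harmonic function equal to $-v/\sqrt\mu$ on $\Gamma$ and to $0$ on $B$, and $\dot w=\dot\eta_y|_\Gamma$. By \eqref{omega}, $\psi_0'\omega$ is a positive strict supersolution of this problem. So the problem has a unique bounded solution, which lies in $C_b^{2+\beta}$ and decays if $f$ does. Thus $\mathrm{Id}-\mathcal K^0$ is invertible.

Both $\mathcal K_w$ and $\mathcal K^0$ map $\cX$ boundedly into $C_b^{2+\beta}$. Moreover, $(\mathcal K_w-\mathcal K^0)\dot w\to0$ as $|x|\to\infty$, uniformly for $\|\dot w\|\le1$. This holds because the coefficients tend to their laminar values, the Dirichlet Green function decays exponentially, and the only unbounded quantity, $\re\dot G=O(|x|)$, occurs with the factors $M_t'(G)-1$ and $M_t''(G)$, which are $O(x^{-2})$. Hence $\mathcal K_w-\mathcal K^0$ is compact.
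\end{proof}

\section{Velocity Fields and Nodal Properties}

We call a solution with $0<t\le1$ and $0\le\alpha\le\acr$ \emph{monotone} if $\Psi_X\ge0$ in $\cR^+$. We write $Y_c=\eta(0,1)$ for the height of its crest and $q_c=\Lambda(Y_c)$ for the speed there.

By symmetry, $\Psi_X=0$ on $x=0$ for every solution. By \eqref{psiy}, $\Psi_Y>0$ on $B$. Hence $\Psi_X=-b_t'\Psi_Y$ is nonnegative on $B^+$, and it does not vanish identically there if $t>0$.

\begin{lemma}\label{nodal}
For a monotone solution, $\Psi_X>0$ and $-\pi<\arg H'<0$ in $\cR^+\cup\Gamma^+$. The map $H$ is injective on $\overline\cR$ and defines a steady flow over $b_t$. The height $\eta(x,1)$ decreases strictly from $Y_c$ to $1$ as $|x|$ increases, and $q_c\le\Lambda(\eta)<\sqrt\mu$ on $\Gamma$ if $\alpha>0$.
\end{lemma}

\begin{proof}
The strong maximum principle gives $\Psi_X>0$ in $\cR^+$. At a zero of $\Psi_X$ on $\Gamma^+$, \eqref{trans} would give $\partial_n\Psi_X=0$, contrary to the Hopf lemma.

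Let $\theta=\arg H'$ be the branch which vanishes on $x=0$. On $\Gamma$ we have $\Psi_X=-\Lambda\sin\theta$, so $-\pi<\theta<0$ on $\Gamma^+$. On $B^+$ we have $-\pi/2<\theta\le0$. The maximum principle gives the assertion on $\theta$.

Thus $\im H'<0$ in the convex set $\cR^+$, and $H$ is injective on its closure. Also $\xi_y=-\eta_x>0$ in $\cR^+$, so $\xi(x,y)\ge\xi(x,0)>0$ for $x>0$. By symmetry, $H$ is injective on $\overline\cR$. Finally, move to the right from a point of $\Omega$ with $X\ge0$. Then $\Psi$ increases strictly until we meet $\cS$ or reach infinity, where $\Psi\to\psi_0\le1$. Hence $\Psi<1$ in $\Omega$, while $\Psi>0$ by \eqref{psiy}.
\end{proof}

A limit of monotone solutions is clearly monotone. The property is also open.

\begin{prop}\label{open}
Every solution with $\alpha\ge0$ which is sufficiently close to a monotone solution with $\alpha<\acr$ is monotone.
\end{prop}

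\begin{proof}
By \eqref{coer} there is $R$ such that, for all nearby solutions, the contribution of $\{x>R\}$ to $\cQ(\phi)$ is at least $c\iint_{x>R}\phi_y^2\,dx\,dy$ whenever $\phi=0$ on $B$. If $\phi=0$ on $x=0$, the trace inequality on a square of side $\delta$ gives
\[
\int_0^\delta\phi(x,1)^2dx\le C\delta\iint_{0<x<\delta}|\nabla\phi|^2dx\,dy .
\]
Recall that $\gamma'\le0$. For a small fixed $\delta$ we therefore have $\cQ(\phi)\ge c\iint\phi^2dx\,dy$ for all $\phi$ supported in $\overline{\cR^+}$ which vanish on $B$, on $x=0$ and on $[\delta,R]\times\{1\}$.

By Lemma \ref{nodal}, $\Psi_X>0$ on $[\delta,R]\times\{1\}$ for all nearby solutions. Let $v=\min(\Psi_X,0)$ in $\cR^+$ and $v=0$ elsewhere, and put $\phi=ve^{-\varepsilon x}$. Testing \eqref{trans} with $ve^{-2\varepsilon x}$ gives, as in \eqref{picone}, $\cQ(\phi)=\varepsilon^2\iint\phi^2dx\,dy$. For small $\varepsilon$ this forces $v=0$.
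\end{proof}

\section{Flow Forces and Compactness}

The pressure is $P=\frac12\big(\mu-2\alpha(Y-1)-|\nabla\Psi|^2\big)+\int_\Psi^1\gamma$. The one-form $(P+U^2)\,dY-UV\,dX$ is closed, and it vanishes along $\cS$ and along the flat part of the bed. Its integral over a cross section $x=\mathrm{const}$ is the flow force. To the right of the obstacle the flow force is therefore constant and equal to that of $\psi_0$. The next lemma is the conjugate-flow argument of \cite[Section 6]{cwz}.

\begin{lemma}\label{conj}
Let $\alpha\ge0$. If $\hat\Psi_K$ satisfies Bernoulli's condition $K=\Lambda(d(K))^2$ and has the same flow force as $\psi_0$, then $K=\mu$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=0$. For $\alpha>0$ put $D(K)=1+(\mu-K)/(2\alpha)$, so that Bernoulli's condition reads $d(K)=D(K)$. When it holds, the pressure is hydrostatic and the flow force is
\[
\Sigma(K)=\frac\alpha2D(K)^2+\int_0^1U_K(p)\,dp .
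\]
Now $\Sigma'=\frac12(d-D)$. The strictly convex function $d-D$ is negative between any two of its zeros, so $\Sigma$ takes different values at them.
\end{proof}

The following argument is the integral identity of Wheeler \cite{wjfm}, restricted to the tail as in \cite[Section 6.1]{cwz}.

\begin{lemma}\label{crit}
There is no monotone solution with $\alpha=\acr$.
\end{lemma}

\begin{proof}
For large $X$ the bed is flat and $\Psi_Y>0$. Define $h(X,p)$ by $\Psi(X,h)=p$, and let $h_0$ be the inverse of $\psi_0$. Put
\[
A=\frac{1+h_X^2}{2h_p^2}-\frac1{2h_0'^2}\ \ge\ -\frac{h_p-h_0'}{h_0'^3},\qquad \Phi(p)=\int_0^ph_0'^3 .
\]
Then \eqref{phys} becomes $(h_X/h_p)_X=A_p$, with $A=-\alpha(h-1)$ at $p=1$. Also $\Phi(1)=1/\acr$. Hence
\[
\frac d{dX}\int_0^1\frac{h_X}{h_p}\Phi\,dp=A(X,1)\Phi(1)-\int_0^1Ah_0'^3\,dp\le\Big(1-\frac\alpha\acr\Big)\big(h(X,1)-1\big).
\]
If $\alpha=\acr$, the integral on the left is nonincreasing. But it is negative, since $h_X<0$ for $p>0$, and it tends to zero as $X\to\infty$.
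\end{proof}

\begin{prop}\label{compact}
For each $\delta>0$, the monotone solutions with $t\ge\delta$ and $q_c\ge\delta$ form a compact subset of $\mathcal U$.
\end{prop}

\begin{proof}
\emph{Step 1: upper bounds.} By \eqref{bern} and \eqref{psiy},
\begin{equation}\label{Hup}
|H'|=\psi_y/\Lambda\le\psi_y/\delta\le1/\delta\quad\text{on }\Gamma .
\end{equation}
Since $c\le|M_t'|\le C$, we get $w\le C$. Hence $\re W\le C$ and $|H'|\le C$ in $\cR$. As $0\le\psi\le1$, equation \eqref{dir} bounds $\psi$ in $C_b^{1+\beta}(\overline\cR)$.

\emph{Step 2: $\psi_y\ge c$ on $\Gamma$.} Otherwise, after translations, a sequence of solutions has a limit with the following properties. The functions $u_j=1-\psi_j$ converge in $C^1_{\mathrm{loc}}(\overline\cR)$ to some $u\ge0$, the functions $H_j'$ converge locally uniformly in $\cR$ to a bounded holomorphic $f$, and
\[
\Delta u=\gamma(1-u)|f|^2,\qquad u=0\ \text{ on }\Gamma,\qquad u=1\ \text{ on }B,\qquad \nabla u(0,1)=0 .
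\]
If $f\equiv0$ then $u=1-y$, which is impossible. So $f$ has no zeros, by Hurwitz's theorem, and $|\arg f|\le\pi$. Therefore $|\nabla\log|f||\le C/(1-y)$ for $y\ge\frac12$, and
\begin{equation}\label{order}
|f(0,y)|\ge c(1-y)^N\quad\text{for }\tfrac12\le y<1\text{ and some }N .
\end{equation}

Let $\rho$ denote the distance to $(0,1)$, and suppose that $|f|=O(\rho^k)$. On the half-disc of radius $\rho$ write $u=u'+u''$, where $u'$ is harmonic and $u''$ has zero boundary values. On the half-disc of radius $\rho/2$ we have $|\nabla u''|\le C\rho^{2k+1}$. Since $u'\ge0$ vanishes on the diameter, we also have there
\[
|\nabla u'|\le C|\nabla u'(0,1)|=C|\nabla u''(0,1)| .
\]
Thus $|\nabla u|=O(\rho^{2k+1})$. Now apply the maximum principle on a fixed half-disc to
\[
\log|H_j'|-(2k+1)\log|z-i(1+\varepsilon)|,
\]
using \eqref{Hup} on the diameter. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $|f|=O(\rho^{2k+1})$. Starting from $k=0$, we find that $f$ vanishes to infinite order, contrary to \eqref{order}.

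\emph{Step 3: regularity.} By Steps 1 and 2, $w$ is bounded. The equation $w=\mathcal K$ and Schauder estimates then bound $w$ in every $C_b^k$. In particular $|\nabla\Psi|\le C$, so the surface stays at distance at least $c$ from the bed and $\im G\ge c$ on $\Gamma$. Hence every limit in $\cX$ of such solutions lies in $\mathcal U$.

\emph{Step 4: uniform decay.} Suppose that $\eta_j(x_j,1)\ge1+\varepsilon$ with $x_j\to\infty$. The functions $\eta_j(\cdot,1)$ are monotone and uniformly bounded on $[0,\infty)$. So there are subintervals of $[x_j/2,x_j]$, with lengths tending to infinity, on which their oscillation tends to zero. Translate to the midpoints. The obstacle is left behind because $\xi_x\ge c$ on $B$. In the limit $\eta=dy$ with $d\ge1+\varepsilon$, and $\psi$ depends only on $y$ by uniqueness for \eqref{dir}. This laminar flow is concave with positive slope at the surface, so it is some $\hat\Psi_K$. It satisfies Bernoulli's condition and has the flow force of $\psi_0$, which contradicts Lemma \ref{conj}.

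Thus $\eta(x,1)\to1$ uniformly over our set. Every limit of far translates then has $\eta=y$, so $w\to0$ uniformly as well. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\subsection{Bounds of the Froude number}

\begin{lemma}\label{froude}
Monotone solutions with $t=1$ and $q_c^2\le\mu/2$ satisfy $\alpha\ge c$.
\end{lemma}

\begin{proof}
Let $0\le x_0<x_1$ be the points of $\Gamma$ where $\Lambda^2=\mu/2$ and $\Lambda^2=3\mu/4$. Put $h=\eta(x_1,1)=1+\mu/(8\alpha)$. By \eqref{bern} and \eqref{psiy}, $|\nabla\eta|\le\sqrt{2/\mu}$ on $\Gamma$ for $x\ge x_0$. Hence $x_1-x_0\ge c/\alpha$, and we may assume that $x_1-x_0\ge1$. Since $1\le\eta\le1+\mu/(2\alpha)$ on $\Gamma$, it follows that $|\eta(x,1)-h|\le C|x-x_1|$ for all $x$.

The harmonic function $v=\eta-hy$ is bounded by $b(0)$ on $B$. Comparison with $C\cosh(x-x_1)\cos(y-\frac12)$ gives $|v|\le C$ for $|x-x_1|\le1$. Take a fixed smooth $\phi\ge0$, supported in $(x_1-1,x_1+1)\times(0,1]$, with $\phi_y=0$ on $\Gamma$ and $\int_\Gamma\phi\,dx=1$. Green's formula gives
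\[
h=\int_\Gamma\phi\,\eta_y\,dx+\iint_\cR v\,\Delta\phi\le C .\qedhere
\]
\end{proof}

\section{Comparison and Stability}

In the next lemma, tildes refer to an arbitrary steady flow in the sense of Definition \ref{flow}. Part (i) is a bound of the type found by Keady and Norbury \cite{kn}.

\begin{lemma}\label{barrier}
Let $\tilde\Psi$ be a steady flow over a bed $\tilde b\ge b$, with parameter $0\le\tilde\alpha\le\acr$.
\begin{enumerate}
\item[(i)] The surface $\tilde\cS$ lies in $\{Y\ge1\}$.
\item[(ii)] Every monotone solution with $t=1$ and $\alpha=0$ satisfies $E\subset\tilde E$.
\item[(iii)] Consider a continuous path of monotone solutions with $t=1$ and $\alpha<\tilde\alpha$. If $E\subset\tilde E$ at one point of the path, then this holds along the whole path.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\nabla\tilde\Psi$ is bounded, $\tilde\cS$ has positive distance from the bed. Suppose that $d_0=\inf_{\tilde\cS}Y<1$, and write $d_0=d(K)$ with $K>\mu$. By comparison, $\tilde\Psi\le\hat\Psi_K$ in $\tilde\Omega\cap\{Y<d_0\}$. Choose points $(X_j,Y_j)\in\tilde\cS$ with $Y_j\to d_0$, each the lowest point of $\tilde\cS$ on its vertical line. For small fixed $\delta$ and large $j$,
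\[
1-\hat\Psi_K(Y_j-\delta)\le1-\tilde\Psi(X_j,Y_j-\delta)\le\tilde\Lambda(Y_j)\delta+C\delta^2 .
\]
Letting $j\to\infty$ and $\delta\to0$ gives $K\le\tilde\Lambda(d_0)^2$, contrary to \eqref{thin}.

(ii) Let $E^\tau$ be $E$ shifted downward by $\tau$. Then $E^\tau\subset\tilde E$ for large $\tau$. Decrease $\tau$, and suppose that the inclusion first fails below some $\tau_1>0$. Far away, $E^{\tau_1}$ lies below the line $Y=1-\tau_1/2$. By (i), the two surfaces therefore touch at a finite point, and this point has $Y\ge1$. In the part of $E^{\tau_1}$ above $\tilde b$ we have $\Psi(X,Y+\tau_1)\ge\tilde\Psi$ by comparison, with strict inequality on the bed. The Hopf lemma at the contact point gives $\sqrt\mu<\tilde\Lambda(Y)\le\sqrt\mu$, which is absurd.

(iii) The inclusion is a closed condition, and we show that it is open along the path. Suppose that $E\subset\tilde E$, and extend $\tilde\Psi$ by zero below its bed. By comparison, $\Psi\ge\tilde\Psi$ in $\Omega$. At a common point of $\cS$ and $\tilde\cS$ this would give $\Lambda\le\tilde\Lambda$, which is false because $Y>1$ there and $\alpha<\tilde\alpha$. So the surfaces are disjoint, and $\Psi>\tilde\Psi$ in $\Omega\cup\cS$. At points where the two beds meet, $\Psi_Y>\tilde\Psi_Y$ by the Hopf lemma.

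Fix a large $R$. For nearby points of the path, the following properties then persist: the part of $\cS$ in $|X|\le R$ lies in the interior of $\tilde E$, and $\Psi\ge\tilde\Psi$ on $X=\pm R$. Moreover, for $|X|\ge R$ the bed $b$ is flat, $\cS$ is a graph, and $\Psi$ is as close to $\psi_0(Y)$ in $C^2$ as we wish.

It remains to treat the region $X\ge R$ for these nearby flows; the region $X\le-R$ is symmetric. With $\omega$ as in \eqref{omega}, put
\[
\Psi^\tau(X,Y)=\Psi\big(X,Y+\tau\omega(Y)\big),
\]
and let $\cS^\tau$ be the curve where $\Psi^\tau=1$. Then
\begin{align*}
\Delta\Psi^\tau+\gamma(\Psi^\tau)&=\tau\big(2\omega'\Psi_{YY}+\omega''\Psi_Y+\tau\omega'^2\Psi_{YY}\big),\\
|\nabla\Psi^\tau|^2-\Lambda(Y)^2&\ge2\tau\big(\omega'\Psi_Y^2-\alpha\omega\big)\quad\text{on }\cS^\tau .
\end{align*}
By \eqref{omega}, we can choose first $\tau_0>0$ and then $R$ so that the first expression is negative and the second is positive for $0<\tau\le\tau_0$, and so that $\cS^{\tau_0}\subset\{Y<1\}$.

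Decrease $\tau$ from $\tau_0$. For each $\tau>0$ the curve $\cS^\tau$ tends to a height less than $1$. So a first contact with $\tilde\cS$ at some $\tau>0$ would occur at a finite point, with $X>R$ and $Y\ge1$. We have $\Psi^\tau\ge\Psi\ge\tilde\Psi$ on $X=R$, and hence $\Psi^\tau\ge\tilde\Psi$ below $\cS^\tau$ by comparison. At the contact point this gives
\[
\Lambda(Y)<|\nabla\Psi^\tau|\le\tilde\Lambda(Y)\le\Lambda(Y).
\]
Thus there is no contact for $\tau>0$, and $\cS\subset\tilde E$.
\end{proof}

\begin{prop}\label{zero}
There is exactly one monotone solution $w_0$ with $t=1$ and $\alpha=0$. The operator $\cF_w(w_0,0,1)$ is invertible.
\end{prop}

\begin{proof}
Consider a solution with $\alpha=0$ and $\inf\Psi_Y>0$. By \eqref{trans}, \eqref{picone} and Poincar\'e's inequality,
\[
\cQ(\phi)=\iint\Psi_Y^2\big|\nabla(\phi/\Psi_Y)\big|^2\ge c\iint\phi^2\,dx\,dy\qquad\text{if }\phi=0\text{ on }B .
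\]
As in the proof of Proposition \ref{open}, this implies that $\Psi_X\ge0$ in $\cR^+$. Next let $\cF_w\dot w=0$ and put $\phi=\dot\Psi e^{-\varepsilon|x|}$. By \eqref{lin} and \eqref{picone}, $\cQ(\phi)=\varepsilon^2\iint\phi^2dx\,dy$, so $\dot\Psi=0$. Then $\dot H/H'$ is real on both boundaries of $\cR$, grows at most linearly, and vanishes at the origin. Hence $\dot H=0$ and $\dot w=0$. By Lemma \ref{fred}, $\cF_w$ is invertible.

Let $T$ be the set of $t\in[0,1]$ for which such a solution exists. It contains $0$, where $w=0$, and it is open by the implicit function theorem. If $t_j\in T$ and $t_j\to t>0$, then Proposition \ref{compact}, with $q_c=\sqrt\mu$, gives a limit solution with $\Psi_Y\ge0$. Now $\Psi_Y$ is positive on $B$ and at infinity. It is positive in $\cR$ by the strong maximum principle, and on $\Gamma$ by the Hopf lemma and \eqref{trans}. So $T$ is closed, and $1\in T$. Uniqueness follows from Lemma \ref{barrier}(ii).
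\end{proof}

We write $E_0$ for the set $E$ of this solution. We call a monotone solution \emph{stable} if $\cQ(\phi)\ge0$ for all Lipschitz $\phi$ with compact support in $\Omega\cup\cS$. The first step of the next proof is a variant of the known pressure estimates for water waves; see for instance \cite{var}.

\begin{prop}\label{stable}
For each $\alpha_1>0$ there is $\delta>0$ such that every stable monotone solution with $t=1$ and $\alpha\ge\alpha_1$ has $q_c\ge\delta$.
\end{prop}

\begin{proof}
Put $u=1-\Psi$ and $q=|\nabla\Psi|$. Let $\sigma=1+\mu/(2\alpha)-Y$ be the depth below the stagnation level. Then $\Lambda^2=2\alpha\sigma$, and $\sigma\ge\sigma_c:=q_c^2/(2\alpha)$ in $\Omega$. By Lemma \ref{barrier}(ii), $E\supset E_0$. Hence $\Omega$ contains a fixed layer along the bed, and $q\le C$ on the bed.

\emph{Step 1: a gradient bound.} Let $f=q^2-2\alpha\sigma-Au^{3/4}$ with $A$ large. Then $f=0$ on $\cS$ and $f\le0$ on the bed. We have $\Delta q^2=2|D^2\Psi|^2-2\gamma'(\Psi)q^2\ge0$. Where $f>0$ we have $q^2>Au^{3/4}$, and so
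\[
\Delta u^{3/4}=\tfrac34u^{-1/4}\gamma(\Psi)-\tfrac3{16}u^{-5/4}q^2<\tfrac34u^{-1/4}\gamma(0)-\tfrac3{16}Au^{-1/2}\le0
\]
if $A\ge4\gamma(0)$. Thus $f$ is subharmonic where it is positive, and therefore $f\le0$.

Go vertically upward from a point of depth $\sigma$ to the surface, and let $m$ be the maximum of $u$ on this segment. Then $m\le\sigma(\sqrt{2\alpha\sigma}+\sqrt A\,m^{3/8})$, whence $u\le C\sigma^{3/2}$. So $q^2\le2\alpha\sigma+C\sigma^{9/8}$, and there is a uniform $\sigma_0\in(0,1)$ such that
\begin{equation}\label{grad}
q^2\le3\alpha\sigma\qquad\text{for }\sigma\le\sigma_0 .
\end{equation}
The stagnation level lies above the crest of $E_0$. We may thus assume that the level $\sigma=\sigma_0$ lies above $Y=\max(1,b(0))$. We may also assume that $\sigma_c<\sigma_0/128$, since otherwise there is nothing to prove.

\emph{Step 2: the width of the crest.} By Lemma \ref{nodal}, the section of $\Omega$ at a depth $\sigma\in(\sigma_c,\sigma_0]$ is an interval $|X|<\ell(\sigma)$. Integrate $\Delta u=\gamma(\Psi)\ge0$ over the fluid above this section. For $\sigma\ge2\sigma_c$, \eqref{grad} gives
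\[
2\ell\sqrt{3\alpha\sigma}\ge\int_{\cS\text{ above the section}}\Lambda\,ds\ge2\int_{\sigma/2}^\sigma\sqrt{2\alpha\sigma'}\,d\sigma'\ge\sigma\sqrt{\alpha\sigma}.
\]
Hence $\ell(\sigma)\ge\sigma/4$.

\emph{Step 3: a test function.} Let $\chi(X)\in[0,1]$ be a smooth cutoff which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
\[
g(\sigma)=\big(\sigma^{-1/2}-\sigma_0^{-1/2}\big)_+,\qquad \zeta=\chi g,\qquad L(\sigma)=\int_{-\ell(\sigma)}^{\ell(\sigma)}\chi^2\,dX\le4 .
\]
By \eqref{trans} and \eqref{picone}, the inequality $\cQ(\Psi_Y\zeta)\ge0$ reads
\[
\alpha\int_\cS\zeta^2n_Y\,ds\le\iint_\Omega\Psi_Y^2|\nabla\zeta|^2 ,
\]
where $n_Y$ is the vertical component of $n$. By the divergence theorem the left side equals
\[
\alpha\iint_\Omega\partial_Y(\zeta^2)=\alpha\int_{\sigma_c}^{\sigma_0}\frac{L(\sigma)}{\sigma^2}\Big(1-\sqrt{\sigma/\sigma_0}\Big)d\sigma .
\]
This identity does not require $\cS$ to be a graph. By \eqref{grad}, the right side is at most $\frac34\alpha\int_{\sigma_c}^{\sigma_0}L\sigma^{-2}d\sigma+C$. Therefore
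\[
\int_{\sigma_c}^{\sigma_0}\frac{L(\sigma)}{\sigma^2}\Big(\frac14-\sqrt{\sigma/\sigma_0}\Big)d\sigma\le C .
\]
The bracket is at least $1/8$ for $\sigma\le\sigma_0/64$, and the remaining part of the integral is bounded. By Step 2, $L\ge\sigma/2$ for $\sigma\ge2\sigma_c$. Hence $\log\big(\sigma_0/(128\sigma_c)\big)\le C$, which bounds $q_c$ from below.
\end{proof}

\section{Global Continuum and Main Result}

We use the following form of the analytic global bifurcation theorem of Dancer and of Buffoni and Toland \cite{bt}. See \cite[Theorem 6.1]{cww} and \cite[Theorem B.1]{hw}.

\begin{theorem}\label{abstract}
Let $\cX$ be a Banach space, let $\mathscr U\subset\cX\times(0,\infty)$ be open, and let $\cF:\mathscr U\to\cX$ be real-analytic, with $\cF_w$ Fredholm at every zero. Let $\mathscr C_{\mathrm{loc}}=\{(w_\alpha,\alpha):0<\alpha<\alpha_0\}$ be a continuous curve of zeros along which $\cF_w$ is invertible, such that $w_\alpha$ has a limit as $\alpha\to0$. Then $\mathscr C_{\mathrm{loc}}$ is the initial part of a continuous curve of zeros $\mathscr C=\{(w(s),\alpha(s)):s>0\}$ with the following properties.
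\begin{enumerate}
\item[(i)] Put $N=\|w\|+\alpha+1/\operatorname{dist}((w,\alpha),\partial\mathscr U)$. Either $N(s)\to\infty$ as $s\to\infty$, or there is a sequence $s_j\to\infty$ such that $N(s_j)$ is bounded and $w(s_j)$ has no convergent subsequence.
\item[(ii)] Near each of its points, $\mathscr C$ has a real-analytic reparameterization.
\item[(iii)] $(w(s),\alpha(s))\notin\mathscr C_{\mathrm{loc}}$ for large $s$.
\end{enumerate}
\end{theorem}

From now on $t=1$, and $\mathscr U$ is the part of $\mathcal U$ where $0<\alpha<\acr$. By Proposition \ref{zero}, the implicit function theorem provides a curve $\mathscr C_{\mathrm{loc}}$ issuing from $(w_0,0)$. By Lemmas \ref{analytic} and \ref{fred}, Theorem \ref{abstract} applies. We add the point $(w_0,0)$ to $\mathscr C$ at $s=0$.

\begin{theorem}\label{curve}
All solutions on $\mathscr C$ are monotone, and $q_c(s)\to0$ as $s\to\infty$.
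\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{open} and connectedness.

We have $q_c^2=\mu-2\alpha(Y_c-1)$, and $Y_c(s)\ge Y_c(0)>1$ by Lemma \ref{barrier}(ii). So increasing $\alpha$ by $Cq_c^2$ leads out of $\mathscr U$. A bound on $N$ therefore bounds $q_c$ from below. By Proposition \ref{compact}, the second alternative in Theorem \ref{abstract}(i) cannot occur, and $N(s)\to\infty$.

Suppose that $q_c(s_j)\ge\delta$ for some $s_j\to\infty$. By Proposition \ref{compact} and Lemma \ref{crit}, a subsequence converges to a monotone solution with $0\le\alpha<\acr$. If $\alpha>0$, then $N(s_j)$ is bounded along this subsequence, a contradiction. If $\alpha=0$, the limit is $w_0$ by Proposition \ref{zero}. The implicit function theorem then places the points on $\mathscr C_{\mathrm{loc}}$, contrary to Theorem \ref{abstract}(iii).
\end{proof}

We can now state and prove the main result.

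\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. There are numbers $\Fcr<F_*<F^*<\infty$ with the following properties.
\begin{enumerate}
\item[(a)] For every $F\ge F_*$ there is a steady flow over $b$ which is symmetric, tends to $\psi_0$ as $|X|\to\infty$, and has a surface whose height decreases strictly on each side of the crest.
\item[(b)] For $\Fcr\le F<F_*$ there is no steady flow in the sense of Definition \ref{flow}, either over $b$ or over any bed $\tilde b\ge b$.
\item[(c)] For $F_*<F<F^*$ there are at least two flows as in {\rm(a)}.
\item[(d)] The flows in {\rm(a)} and {\rm(c)} lie on the curve $\mathscr C$. Along it, $F$ starts from $\infty$ and attains its minimum $F_*$. As $s\to\infty$, $F$ stays bounded and the speed at the crest tends to zero.
\item[(e)] For every $K\in(0,\mu)$,
\[
1+\frac{F_*^2}2\Big(1-\frac K\mu\Big)-d(K)<b(0)<1+\frac{F_*^2}2 .
\]
\end{enumerate}
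\end{theorem}

\begin{proof}
Let $\alpha_*=\sup_s\alpha(s)$ and $F_*^2=\mu/\alpha_*$. Write $E(s)$ for the set $E$ of the flow at $s$.

\emph{Step 1: the supremum is attained.} By Theorem \ref{abstract}(ii), the set of $s$ near which $\alpha$ is constant is open and closed. It is not everything, so it is empty. Hence the critical values of $\alpha$ in countably many analytic charts covering $\mathscr C$ form a countable set. Let $\lambda\in(\alpha_*/2,\alpha_*)$ be any other value, and let $s_\lambda$ be the first $s$ with $\alpha(s)=\lambda$. In a chart at $s_\lambda$ we have $\dot\alpha>0$.

Apply Lemma \ref{barrier}(ii) and (iii), with the flow at $s_\lambda$ as the barrier. This gives $E(s)\subset E(s_\lambda)$ for $s<s_\lambda$. By comparison $\Psi(s)\ge\Psi(s_\lambda)$, and hence $v=-\dot\Psi\ge0$ at $s_\lambda$. By \eqref{lin},
\[
\cL v=0,\qquad \cN v=\dot\alpha\,(\eta-1)/\Lambda>0 .
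\]
It follows that $v>0$ in $\Omega\cup\cS$. Now \eqref{picone} with $\zeta=\phi/v$ shows that the flow at $s_\lambda$ is stable. By Proposition \ref{stable}, $q_c(s_\lambda)\ge\delta$, with $\delta$ independent of $\lambda$.

By Theorem \ref{curve}, the $s_\lambda$ stay bounded as $\lambda\uparrow\alpha_*$. So there is a first $s_*$ with $\alpha(s_*)=\alpha_*$, and in particular $\alpha_*<\acr$. Together with Lemmas \ref{nodal} and \ref{froude} and Theorem \ref{curve}, this proves (a) and (d).

\emph{Step 2: nonexistence.} Suppose that there is a steady flow over $\tilde b\ge b$ with $\alpha_*<\tilde\alpha\le\acr$. By Lemma \ref{barrier}, $E(s)\subset\tilde E$ for all $s$. Hence $Y_c(s)\le1+\mu/(2\tilde\alpha)$, and
\[
q_c(s)^2\ge\mu(1-\alpha_*/\tilde\alpha)>0 .
\]
This contradicts Theorem \ref{curve} and proves (b).

\emph{Step 3: non-uniqueness.} By Lemma \ref{barrier}, $E(s)\subset E(s_*)$ for $s\le s_*$. Whenever this inclusion holds we have $q_c(s)\ge q_c(s_*)$. So there is a last parameter $s_1$ at which it holds, and Lemma \ref{barrier}(iii) forces $\alpha(s_1)=\alpha_*$.

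Let $\alpha^*=\inf_{s\ge s_1}\alpha(s)$. Then $\alpha^*<\alpha_*$, because $\alpha$ is constant on no interval. Also $\alpha^*>0$ by Lemma \ref{froude} and Theorem \ref{curve}. Each value in $(\alpha^*,\alpha_*)$ is taken at some $s<s_*$, where $E(s)\subset E(s_*)$, and at some $s>s_1$, where this inclusion fails. This proves (c) with $(F^*)^2=\mu/\alpha^*$.

\emph{Step 4: the bounds.} The upper bound in (e) says that the stagnation level at $s_*$ lies above the obstacle, which is clear. For the lower bound put $Y_1=b(0)+d(K)$. If $Y_c\ge Y_1$, then comparison gives
\[
\Psi\ge\hat\Psi_K\big(Y-Y_c+d(K)\big)\quad\text{in }\Omega\cap\{Y>Y_c-d(K)\},
\]
and the Hopf lemma at the crest gives $q_c^2<K$. In particular $Y_c(0)<Y_1$, since $q_c(0)^2=\mu$.

Suppose that the lower bound in (e) fails. Then $\Lambda(Y_1)^2\ge K$ for all $\alpha\le\alpha_*$, so $Y_c(s)$ never equals $Y_1$. Thus $Y_c(s)<Y_1$ and $q_c(s)^2\ge K$ for all $s$, contrary to Theorem \ref{curve}.
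\end{proof}

We close with the classical case.

\begin{example}
Let $\gamma\equiv0$. Then $\mu=\Fcr=1$ and $d(K)=K^{-1/2}$. Taking $K=F_*^{-4/3}$ in (e) gives
\[
1+\tfrac12F_*^2-\tfrac32F_*^{2/3}<b(0)<1+\tfrac12F_*^2 .
\]
The expression on the left is the height at which hydraulic theory predicts choking. So steady flows always persist to lower speeds than that theory allows, and $F_*^2/(2b(0))\to1$ as $b(0)\to\infty$, whatever the shape of the hump.

Part (b) also yields a transcritical gap for every $C^2$ bed $\tilde b\ge0$ which is not identically zero. Consider steady flows over $\tilde b$ which tend upstream to a uniform stream of depth $1$ and Froude number $F$. After a translation, $\tilde b$ lies above a hump satisfying (H2), so there is no such flow when $F\ge1$ is close to $1$. If $F<1$, there is a supercritical uniform stream with the same flux and Bernoulli constant, and its depth $d$ and Froude number tend to $1$ as $F\to1$. With $d$ as the unit of length the bed becomes $\tilde b(dX)/d$, which still lies above a fixed hump. Since (b) assumes nothing at infinity, it applies again. Hence no such flow exists for $F$ in an open interval containing $1$.
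\end{example}

\end{document}
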